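\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mR}{\mathsf R}
\newcommand{\mL}{\mathsf L}
\DeclareMathOperator{\tr}{tr}

\title{Log-concavity of the Alexander polynomial beyond special alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fox conjectured that the coefficients of $\Delta_L(-t)$ are trapezoidal for every alternating link $L$, and Stoimenow conjectured that they are log-concave. Hafner, M\'esz\'aros, and Vidinas proved log-concavity for special alternating links.

We extend their theorem to a class of links with crossings of both signs. It contains all alternating Montesinos diagrams, and all alternating diagrams obtained from special ones by substituting rational tangles for crossings. The proof attaches a denormalized Lorentzian polynomial to each piece of a tangle decomposition. We also prove Fox's conjecture for all closed alternating $3$-braids and all alternating algebraic diagrams. Both conjectures remain open in general.
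\end{abstract}

\maketitle

\section{Introduction}

The Alexander polynomial $\Delta_L(t)$ of an oriented alternating link $L$ is palindromic, and it can be normalized so that $\Delta_L(-t)$ has nonnegative coefficients. Two conjectures describe the shape of these coefficients. A palindromic sequence is \textbf{trapezoidal} if it increases strictly, is then constant, and then decreases strictly.

\begin{conjecture}\label{conj}
Let $L$ be a nonsplit alternating link. The coefficients of $\Delta_L(-t)$ are
\begin{enumerate}
\item[(a)] trapezoidal (Fox \cite{Fox});
\item[(b)] log-concave with no internal zeros (Stoimenow \cite{Sto}).
\end{enumerate}
\end{conjecture}

Part (b) implies part (a). It was proved by Banfield \cite{Ban} for two-bridge knots, and by Hafner, M\'esz\'aros, and Vidinas \cite{HMV} for special alternating links. Gao and Yuan \cite{GY} have since sharpened the inequalities in the special case. They and Setiabrata \cite{Set} also extended that case to flat vector arrangements.

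Part (a) is known for further families. These include Murasugi's plumbings of twisted bands along trees \cite{Mur85}, four-strand Turk's head links \cite{Sau}, and the twist-concentrated links and Murasugi sums of length at most two of Azarpendar, Juh\'asz, and K\'alm\'an \cite{AJK} (see also \cite{MSV}). Closed alternating $3$-braids have served as a test case \cite{AJK}. They were settled for words with at most six syllables \cite{AC}, for $(\sigma_1\sigma_2^{-1})^n$ \cite{AlC}, and in the twist-concentrated range.

\medskip

A \textbf{Conway circle} meets a diagram transversally in four points. We call it \textbf{neutral} if the link runs alternately inward and outward at these points. A \textbf{splitting} is a set of disjoint neutral circles. It is \textbf{pure} if, in each of the pieces into which it cuts the diagram, all crossings have the same sign. It is \textbf{anchored} if moreover each boundary circle of a negative piece is parallel to a crossing of that piece (Definition \ref{def:anch}). A diagram is special exactly when its empty splitting is anchored, so our first result contains the theorem of \cite{HMV}.

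\begin{theorem}\label{thm:lc}
If a connected alternating diagram of $L$ has an anchored splitting, then the coefficients of $\Delta_L(-t)$ are log-concave with no internal zeros. This conclusion holds in particular for
\begin{enumerate}
\item[(a)] alternating Montesinos diagrams, with any orientation;
\item[(b)] alternating diagrams obtained from a special alternating diagram by replacing crossings, or pairs of antiparallel arcs, with rational tangles having the same oriented ends.
\end{enumerate}
\end{theorem}

For Fox's conjecture we can go further.

\begin{theorem}\label{thm:fox}
The coefficients of $\Delta_L(-t)$ are trapezoidal if the nonsplit link $L$ is given by
\begin{enumerate}
\item[(a)] the closure of any alternating $3$-braid;
\item[(b)] an alternating diagram with a pure splitting, for instance any alternating algebraic diagram;
\item[(c)] a diagram built from those in (a) and (b) by repeatedly substituting one diagram for a crossing of another.
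\end{enumerate}
\end{theorem}

To prove Theorem \ref{thm:lc}, we write the Alexander polynomial as a coefficient in a product of multivariate polynomials, one for each piece. For a positive piece we obtain a volume polynomial. For an anchored negative piece we obtain a specialization of the $M$-polynomial of \cite{HMV}. Theorem \ref{thm:fox}(a) rests on an identity relating $3$-braids to fence posets, together with a strengthening of an induction of Kantarc{\i} O\u{g}uz and Ravichandran \cite{OR}. Part (b) uses a two-term formula in the manner of \cite{AJK,MSV}.

We do not prove log-concavity for $3$-braids or for arbitrary pure splittings. Remark \ref{rem:limit} shows where our method stops.

\bigskip
\noindent\textbf{Roadmap.} Section \ref{sec:bg} fixes notation and states the results we quote. Section \ref{sec:piece} introduces the piece polynomials, and Section \ref{sec:lor} proves Theorem \ref{thm:lc}. Sections \ref{sec:braid} and \ref{sec:sum} prove Theorem \ref{thm:fox}.

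\section{Background}\label{sec:bg}

We need three ingredients: spanning tree formulas for alternating diagrams, closure properties of Lorentzian polynomials, and a convenient description of trapezoidal sequences. Throughout,
\[
y=x^{-1},\qquad \bar f(x)=f(y),\qquad \partial f=\frac{f-\bar f}{x-y},\qquad [n]=\partial(x^n).
\]
We call $f$ \textbf{symmetric} if $f=\bar f$. The operator $\partial$ is linear over the symmetric Laurent polynomials, and $\partial\bar f=-\partial f$.

\subsection{Alternating diagrams}
Diagrams are oriented and drawn on the sphere. An alternating diagram has a checkerboard coloring in which turning any overstrand counterclockwise sweeps out the white corners of its crossing. For disconnected diagrams we take this as the definition of alternating. The \textbf{white graph} of a connected diagram has the white regions as vertices and the crossings as edges. The \textbf{black graph} is defined likewise.

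The \textbf{in-corner} of a crossing lies between its two incoming strands, and the \textbf{out-corner} is the opposite one. They are white if the crossing is positive and black if it is negative. Mirroring exchanges both signs and colors, and does not change $\Delta_L$.

Let $\nabla$ be the Conway polynomial, so that $\nabla_{L_+}-\nabla_{L_-}=z\nabla_{L_0}$. We always evaluate it at $z=i[2]$, which corresponds to $t=-x^2$. Let $\tau(D)$ be the number of ways to smooth all crossings of $D$, ignoring orientation, so that one circle remains.

\begin{theorem}[\cite{Cro,Mur58}]\label{thm:cm}
For an alternating diagram $D$ we have $\nabla_D=\epsilon_DP_D$, where $|\epsilon_D|=1$ and $P_D\in\mathbb Z_{\ge0}[x,y]$ is symmetric with $P_D(1)=\tau(D)$. If $D$ is disconnected, then $P_D=0$. If $D$ is connected, with $c$ crossings and $s$ Seifert circles, then $P_D$ has degree $c-s+1$ in $x$.
\end{theorem}

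The exponents of $P_D$ have a single parity, and its coefficients are those of $\Delta_L(-t)$.

\begin{theorem}[\cite{MS}]\label{thm:ms}
Let $D$ be a connected special alternating diagram. Let $G$ be its white graph if $D$ is positive, and its black graph if $D$ is negative. Direct each edge from its in-corner to its out-corner, and fix a root. Then
\[
P_D=\sum_B x^{a(B)-b(B)},
\]
where $B$ runs over the spanning trees of $G$, and $a(B)$ and $b(B)$ count the edges of $B$ directed away from and toward the root.
\end{theorem}

\subsection{Lorentzian polynomials}
A homogeneous polynomial of degree $d$ with nonnegative coefficients is \textbf{Lorentzian} if its support is $M$-convex and each partial derivative of order $d-2$ has a Hessian with at most one positive eigenvalue \cite{BH}. A polynomial $\sum c_\alpha\mathbf t^\alpha$ is \textbf{denormalized Lorentzian} if $\sum c_\alpha\mathbf t^\alpha/\alpha!$ is Lorentzian.

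\begin{theorem}\label{thm:bh}
\begin{enumerate}
\item[(a)] For convex bodies $Q_1,\dots,Q_m$, the polynomial $\operatorname{vol}(\sum t_iQ_i)$ is Lorentzian \cite[Theorem 4.1]{BH}.
\item[(b)] Denormalized Lorentzian polynomials are closed under products \cite[Corollary 3.8]{BH} and under identifying two variables \cite[Lemma 4.8]{BLP}.
\item[(c)] They are closed under taking the coefficient of $v^1$, for a variable $v$. On the normalization this is differentiation followed by setting $v=0$ \cite[Theorem 2.10]{BH}.
\item[(d)] In two variables, their coefficients are log-concave with no internal zeros \cite[Example 2.26]{BH}.
\end{enumerate}
\end{theorem}

An \textbf{arborescence} is a spanning tree directed away from a fixed root. An \textbf{alternating dimap} is a connected plane digraph whose edges point alternately in and out around each vertex. Each of its edges bounds exactly one clockwise face. The next result builds on work of K\'alm\'an \cite{Kal}.

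\begin{theorem}[{\cite[Theorem 4.1]{HMV}}]\label{thm:hmv}
Give each clockwise face of an alternating dimap $\Gamma$ a variable, and weight each edge by the variable of its clockwise face. The sum $M_\Gamma$, over all arborescences, of the product of the edge weights is denormalized Lorentzian.
\end{theorem}

\subsection{Trapezoidal polynomials}
A symmetric Laurent polynomial whose exponents have one parity can be written uniquely as $f=\sum_{j\ge1}c_j[j]$. Here $c_j$ is the coefficient of $x^{j-1}$ minus that of $x^{j+1}$. Thus $f$ has trapezoidal coefficients exactly when all $c_j\ge0$ and its \textbf{index set} $\{j:c_j>0\}$ is an interval with step $2$. We then call $f$ \textbf{trapezoidal}, allowing $f=0$. Its \textbf{top} and \textbf{bottom} are its largest and smallest index. The bottom is the length of the central plateau.

\begin{lemma}\label{lem:trap}
Let $f,g$ be nonzero and trapezoidal.
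\begin{enumerate}
\item[(a)] If they have the same parity and $\operatorname{bottom}(f)-2\le\operatorname{top}(g)\le\operatorname{top}(f)$, then $f+g$ is trapezoidal.
\item[(b)] The product $fg$ is trapezoidal.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the union of the index sets is an interval. For (b), use $[a][b]=[a+b-1]+[a+b-3]+\dots+[|a-b|+1]$. Add the terms of $fg$ in decreasing order of $a+b$, applying (a) each time.
\end{proof}

\section{A multivariate polynomial for the pieces of a splitting}\label{sec:piece}

A disc bounded by a neutral circle can be filled with two crossingless arcs in two ways, and both respect the orientation and the coloring. The \textbf{black filling} joins the two black regions along the circle, and the \textbf{white filling} joins the two white ones. If $T$ is the tangle on one side of the circle, let $T^\bullet$ and $T^\circ$ be the alternating diagrams obtained by putting the black or white filling on the other side. The next lemma is Conway's sum formula \cite{Con} with its signs removed.

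\begin{lemma}\label{lem:conway}
If a neutral circle divides an alternating diagram $D$ into $T_1$ and $T_2$, then
\[
P_D=P_{T_1^\bullet}P_{T_2^\circ}+P_{T_1^\circ}P_{T_2^\bullet}.
\]
\end{lemma}

\begin{proof}
The skein relation reduces $T_1$ to a linear combination of the two fillings. Two equal fillings form an unlink, and two different ones form an unknot. So the black filling has coefficient $\nabla_{T_1^\circ}$ and the white one has coefficient $\nabla_{T_1^\bullet}$. This proves the formula with $\nabla$ in place of $P$.

A smoothing of $D$ is one circle exactly when the two sides contain no closed curves and give different fillings. So the formula also holds with $\tau$ in place of $P$. At $x=1$, the formula for $\nabla$ is therefore an equality case of the triangle inequality. Its nonzero terms have the same phase, which we cancel.
\end{proof}

Fix a pure splitting of a connected alternating diagram $D$. A \textbf{piece} $\Pi$ is a component of the complement of its circles, and the complementary discs of $\Pi$ are its \textbf{holes}. A piece without crossings counts as positive. Collapsing each hole to a point gives a connected $4$-valent plane graph with a checkerboard coloring. Let $G_\Pi$ be its white graph if $\Pi$ is positive, and its black graph if $\Pi$ is negative. The edges of $G_\Pi$ are the crossings, directed as in Theorem \ref{thm:ms}, and the holes, which are undirected.

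Going around a region that is a vertex of $G_\Pi$, the direction of the link reverses at each crossing and does not reverse at a hole. Hence \emph{the crossing edges point alternately in and out around each vertex of $G_\Pi$}.

\begin{definition}\label{def:anch}
The splitting is \textbf{anchored} if, for every negative piece $\Pi$, each hole has the same endpoints in $G_\Pi$ as some crossing.
\end{definition}

\begin{definition}
Give each circle of the splitting a variable, and let $v_h$ be the variable of the circle bounding a hole $h$. For a set $S$ of holes of $\Pi$, let $\Pi_S$ be the diagram with black fillings in $S$ and white fillings in the other holes. The \textbf{piece polynomial} is
\[
Z_\Pi=\sum_S P_{\Pi_S}\prod_{h\in S}v_h.
\]
\end{definition}

Applying Lemma \ref{lem:conway} to each circle in turn gives the following.

\begin{proposition}\label{prop:glue}
$P_D$ is the coefficient of the product of all circle variables in $\prod_\Pi Z_\Pi$.
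\end{proposition}

For example, the figure-eight knot splits into two clasps, with piece polynomials $1+[2]v$ and $[2]+v$. The coefficient of $v$ in their product is $x^2+3+y^2$.

\begin{lemma}\label{lem:trees}
Let $B$ run over the spanning trees of $G_\Pi$, and let $a(B),b(B)$ count only crossing edges. Then
\[
Z_\Pi=\sum_Bx^{a(B)-b(B)}\prod_{h\notin B}v_h\quad(\Pi\text{ positive}),\qquad
Z_\Pi=\sum_Bx^{a(B)-b(B)}\prod_{h\in B}v_h\quad(\Pi\text{ negative}).
\]
\end{lemma}

\begin{proof}
A filling with the color of $G_\Pi$ contracts the edge $h$, and the other filling deletes it. The diagram $\Pi_S$ is connected exactly when some spanning tree of $G_\Pi$ contains the contracted holes and avoids the deleted ones. In that case these trees correspond to the spanning trees of the resulting minor, with the same values of $a$ and $b$. Now apply Theorem \ref{thm:ms} to the special diagram $\Pi_S$.
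\end{proof}

To homogenize, substitute $x=(X/Y)^{1/2}$, replace each $v_h$ by $(XY)^{-1/2}v_h$, and multiply by a power of $(XY)^{1/2}$. All spanning trees have the same size, so we obtain
\begin{align}
\widehat Z_\Pi&=\sum_BX^{n-1-b(B)}Y^{n-1-a(B)}\prod_{h\notin B}v_h&&\text{if $\Pi$ is positive with $n$ crossings},\label{eq:pos}\\
\widehat Z_\Pi&=\sum_BX^{a(B)}Y^{b(B)}\prod_{h\in B}v_h&&\text{if $\Pi$ is negative}.\label{eq:neg}
\end{align}
When $n=0$ we omit $X$ and $Y$ from \eqref{eq:pos}.

\section{The piece polynomials are denormalized Lorentzian}\label{sec:lor}

This section establishes the following theorem and deduces Theorem \ref{thm:lc} from it.

\begin{theorem}\label{thm:pieces}
For every piece $\Pi$ of an anchored splitting, $\widehat Z_\Pi$ is denormalized Lorentzian.
\end{theorem}

\subsection{Positive pieces}
A set of directed edges is \textbf{balanced} if its indegree and outdegree agree at each vertex. The next lemma is a multivariate form of the log-concavity for Eulerian digraphs in \cite{GY,Set}. Its proof adapts T\'othm\'er\'esz's triangulation of a root polytope by arborescences \cite{Tot}.

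\begin{lemma}\label{lem:vol}
Let the edge set $E$ of a strongly connected digraph be partitioned into nonempty balanced sets $E_1,\dots,E_m$. Then
\[
\sum_A\prod_{i=1}^m t_i^{|E_i\setminus A|-1},
\]
summed over the arborescences with a given root $r$, is denormalized Lorentzian.
\end{lemma}

\begin{proof}
For a function $p$ on the vertices, define $dp\in\mathbb R^E$ by $dp(uv)=p(u)-p(v)$. Let $\pi$ be the quotient of $\mathbb R^E$ by all vectors $dp$. By balance, the functionals $s_i(\lambda)=\sum_{e\in E_i}\lambda(e)$ descend to the quotient. Let $Q_i$ be the image of the standard simplex on $E_i$. For $t_1,\dots,t_m>0$,
\[
\sum_i t_iQ_i=\pi(F),\qquad F=\{\lambda\ge0: s_i(\lambda)=t_i\text{ for all }i\}.
\]
Each $Q_i$ is parallel to the common kernel of the $s_i$ in the quotient. We measure volume in this kernel, using the lattice induced by $\pi(\mathbb Z^E)$.

For an arborescence $A$, let $F_A$ be the face of $F$ on which $\lambda|_A=0$. Each $E_i$ contains a cycle, so $k_i=|E_i\setminus A|-1\ge0$. The face $F_A$ is a product of standard simplices of dimensions $k_i$, dilated by $t_i$. Since $A$ is a spanning tree, $\pi$ maps $\mathbb Z^{E\setminus A}$ isomorphically onto $\pi(\mathbb Z^E)$. Hence $\pi(F_A)$ has volume $\prod_i t_i^{k_i}/k_i!$.

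These images cover $\pi(F)$. Indeed, regard $\lambda\in F$ as edge lengths, and let $p$ be the distance from $r$. Then $\lambda+dp$ is nonnegative and vanishes on an arborescence of shortest paths.

Suppose next that $\lambda\in F_A$ and $\lambda'=\lambda+dp\in F_{A'}$, with $p(r)=0$. Summing $\lambda'$ along the path in $A$ from $r$ to a vertex $v$ gives $-p(v)\ge0$. Summing $\lambda$ along the path in $A'$ gives $p(v)\ge0$. So $\lambda=\lambda'$ lies in $F_A\cap F_{A'}$, which is a proper face of $F_A$ when $A\ne A'$. The images therefore overlap in measure zero.

It follows that $\operatorname{vol}(\sum t_iQ_i)$ is the normalization of the stated polynomial. Theorem \ref{thm:bh}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pieces} for positive pieces]
Replace each edge of $G_\Pi$ by two opposite directed edges. The arborescences of this digraph are the spanning trees of $G_\Pi$. Its edges are partitioned into the following balanced sets:
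\begin{itemize}
\item the reversed crossing edges, with variable $X$;
\item the original crossing edges, with variable $Y$;
\item for each hole $h$, its two edges, with variable $v_h$.
\end{itemize}
Omit the first two sets if they are empty. The polynomial of Lemma \ref{lem:vol} is then \eqref{eq:pos}.
\end{proof}

\subsection{Negative pieces}
\begin{proof}[Proof of Theorem \ref{thm:pieces} for negative pieces]
Delete the holes from $G_\Pi$. Each was parallel to a crossing, so the remaining plane digraph $G_0$ is connected, and it is an alternating dimap. Each face of $G_0$ thus lies to the right of all its edges or to the left of all of them. Label faces of the first kind by $X$ and faces of the second kind by $Y$.

For each hole $h$, choose a parallel crossing and draw one more copy of its edge beside it. This creates a new bigon face, which we label $v_h$. Call the resulting plane graph $G_1$. Replace each edge of $G_1$ by two opposite directed edges, drawn so that every face of $G_1$ lies to the right of its boundary. The result is an alternating dimap $\Gamma$ whose clockwise faces are the faces of $G_1$.

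Specialize the variables of $M_\Gamma$ to these labels. Consider a crossing edge to which the holes $h_1,\dots,h_k$ were assigned. Its $k+1$ copies have total weight $X+v_{h_1}+\dots+v_{h_k}$ in the forward direction, and $Y+v_{h_1}+\dots+v_{h_k}$ in the backward direction. These are also the total weights of the crossing and its $k$ holes in \eqref{eq:neg}. So the specialization equals $\widehat Z_\Pi$, and Theorems \ref{thm:hmv} and \ref{thm:bh}(b) apply.
\end{proof}

\subsection{Splittings of algebraic diagrams}\label{sec:alg}
The \textbf{sum} of two tangles joins two adjacent ends of one to two adjacent ends of the other. A tangle is \textbf{algebraic} if it is built from single crossings by sums. It is \textbf{rational} if one summand is a single crossing at every step. An \textbf{algebraic diagram} is the union of two algebraic tangles along a Conway circle.

A \textbf{ring} is a cyclic arrangement of tangles, each joined to the next by two strands. Its \textbf{poles} are the two regions running along the whole ring. A \textbf{Montesinos diagram} is a ring of rational tangles. Note that the two summands of a sum form a ring together with the tangle outside the sum.

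On a non-neutral Conway circle, the arc between the two inward ends is opposite to the arc between the two outward ends. Call these its \textbf{distinguished arcs}, and call their common color the \textbf{color} of the circle. A small circle around a crossing is non-neutral, and it is white exactly when the crossing is positive.

\begin{lemma}\label{lem:ring}
All non-neutral tangles in a ring have the same color. If the ring contains a neutral tangle, then the distinguished arcs of each non-neutral one lie in the poles.
\end{lemma}

\begin{proof}
The net flow around the ring is the same through each joining pair of strands. If it is nonzero, every pair is parallel. Then every tangle is non-neutral, with the color opposite to that of the poles. If it is zero, every pair is antiparallel, so distinguished arcs can only lie in the poles.
\end{proof}

\begin{lemma}\label{lem:alg}
Every alternating algebraic diagram has a pure splitting. Every connected diagram in Theorem \ref{thm:lc}(a) or (b) has an anchored splitting, possibly after mirroring.
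\end{lemma}

\begin{proof}
Draw a circle around each tangle used in building an algebraic diagram, with a single circle separating the final two. Split along the neutral ones. By Lemma \ref{lem:ring}, the color propagates across each sum. Hence all non-neutral circles within a piece have the same color, and the splitting is pure.

For the second statement, do the same inside each of the given rational tangles, including its boundary circle. Consider first the outer piece. In case (a), the non-neutral rational tangles share a color by Lemma \ref{lem:ring}. In case (b), they have the color of the in-corners of the original special diagram, as do the in-corners of the remaining crossings. So all crossings of the outer piece have one sign, and after mirroring this piece is positive.

Now let $\Pi$ be a negative piece inside a rational tangle, and let $C$ be a boundary circle of $\Pi$. On the side of $\Pi$, the circle $C$ belongs to a ring of three tangles, one of which is a single crossing of $\Pi$. Since $C$ is neutral, Lemma \ref{lem:ring} places the in-corner and out-corner of this crossing in the poles. These are the two black regions meeting $C$, so the hole and the crossing are parallel in $G_\Pi$.
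\end{proof}

\subsection{Log-concavity of the coefficients}
\begin{proof}[Proof of Theorem \ref{thm:lc}]
By Proposition \ref{prop:glue}, the coefficient of the product of all circle variables in $\prod_\Pi\widehat Z_\Pi$ is
\[
(XY)^{N/2}\,P_D\big((X/Y)^{1/2}\big)
\]
for some integer $N$. It is denormalized Lorentzian by Theorem \ref{thm:pieces} and Theorem \ref{thm:bh}(b),(c). By Theorem \ref{thm:bh}(d), its coefficients are log-concave with no internal zeros. Lemma \ref{lem:alg} gives (a) and (b).
\end{proof}

\begin{remark}\label{rem:limit}
Theorem \ref{thm:pieces} is false for general pure splittings. Let $\Pi$ be negative, with $G_\Pi$ a directed $4$-cycle plus one hole joining opposite vertices. Then
\[
\widehat Z_\Pi=X^3+X^2Y+XY^2+Y^3+v(X+Y)^2.
\]
The $Y$-derivative of its normalization has Hessian
$\left(\begin{smallmatrix}1&1&1\\1&1&2\\1&2&0\end{smallmatrix}\right)$
in the variables $Y,X,v$. This matrix has determinant $-1$ and positive trace, so it has two positive eigenvalues. This limits our method, but it is not a counterexample to Conjecture \ref{conj}.
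\end{remark}

\section{The Alexander polynomial of an alternating $3$-braid is trapezoidal}\label{sec:braid}

Up to mirroring, an alternating $3$-braid is a word in $\sigma_1$ and $\sigma_2^{-1}$. Replace these letters by
\[
\mR=\begin{pmatrix}x&1\\0&y\end{pmatrix},\qquad \mL=\begin{pmatrix}x&0\\1&y\end{pmatrix}
\]
to obtain a word $W$, which we also regard as a matrix. Let $|W|$ be its length and $e$ the exponent sum of the braid. At $t=-x^2$, the reduced Burau matrices of $\sigma_1$ and $\sigma_2^{-1}$ are simultaneously conjugate to $x\mR$ and $y\mL$. Burau's formula $\Delta(t)\doteq\det(I-\psi(\beta))/(1+t+t^2)$ \cite[Theorem 3.11]{Bir}, where $\psi$ is the reduced Burau representation, therefore gives
\begin{equation}\label{eq:burau}
\Delta_L(-x^2)\doteq Q(W):=\frac{\tr W-x^e-y^e}{x^2-1+y^2}.
\end{equation}
Here $\doteq$ denotes equality up to a factor $\pm x^k$. We prove:

\begin{theorem}\label{thm:braid}
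If $W$ contains both letters, then $Q(W)$ is trapezoidal, and its plateau has length at most $|e|+1$.
\end{theorem}

Here $|e|$ is the absolute value of the signature \cite{Tra}, so the last bound is the one conjectured by Hirasawa and Murasugi \cite{HM}.

\subsection{Removing two crossings}
\begin{lemma}\label{lem:remove}
For every word $W$, the trace $\tr W$ is symmetric, and
\[
Q(\mR\mL W)=Q(W)+\partial(xW_{11}).
\]
\end{lemma}

\begin{proof}
Direct multiplication gives
\[
\mR^2=[2]\mR-I,\qquad \mL^2=[2]\mL-I,\qquad \mL\mR=-\mR\mL+[2](\mR+\mL)-I.
\]
So every word is a combination of $I,\mR,\mL,\mR\mL$ with symmetric coefficients. These four matrices have traces $2,[2],[2],[3]$, which proves the first claim.

The second claim says that $\tr(\mR\mL W)-\tr W=([3]-2)\,\partial(xW_{11})$. Both sides are linear in $W$ over the symmetric polynomials, so it suffices to check the four matrices. In the order above, both sides equal $[3]-2$ times $1$, $[2]$, $[2]$, and $[3]+1$.
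\end{proof}

\subsection{Fence polynomials}
Define
\[
F_W=(x,1)\,W\binom1y=xW_{11}+W_{12}+W_{21}+yW_{22}.
\]
We call $F_W$ a \textbf{fence polynomial} of size $|W|+1$, and we count the constant $1$ as a fence polynomial of size $0$. These are the centered rank polynomials of fence posets, which arise as $q$-deformed rationals \cite{MGO}. A fence polynomial of size $n$ has degree $n$ in $x$, and its exponents lie in $[-n,n]$.

Let $W^*$ be $W$ with the letters $\mR$ and $\mL$ exchanged. Exchanging $x$ with $y$, and exchanging the two coordinates, turns $\mR$ into $\mL$. Hence $\overline{W_{22}}=W^*_{11}$ and $\overline{F_W}=F_{W^*}$.

Multiplying out the first and last letters of $W$ gives
\begin{equation}\label{eq:entries}
W_{11}=\begin{cases}x^{a+b+1}F_{W'}&W=\mL^a\mR W'\mL\mR^b,\\ x^{a+b}&W=\mL^a\mR^b,\end{cases}
\qquad
W_{12}=\begin{cases}x^{a-b}F_{W'}&W=\mL^a\mR W'\mR\mL^b,\\ x^{a-b}&W=\mL^a\mR\mL^b,\\ 0&W=\mL^a.\end{cases}
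\end{equation}
In particular, $W_{11}=x^kF$ for some $k\ge0$ and some fence polynomial $F$ of size $|W|-k$.

The nonnegativity in the next proposition follows from the interlacing theorem of \cite{OR}. Our induction is a matrix form of theirs, which closes up a fence and uses the symmetry of the result. We need in addition that the index sets have no gaps.

\begin{proposition}\label{prop:fence}
Let $F$ be a fence polynomial of size $n$. Then $\partial(x^mF)$ is trapezoidal with top $m+n$ for every $m\ge1$, and one of $\pm\partial F$ is trapezoidal.
\end{proposition}

\begin{proof}
The value of the top follows from the range of exponents of $F$. We induct on $n$, the case $n=0$ being clear. Let $F=F_W$, and put
\[
V=\partial F,\qquad U=\partial(xF),\qquad U'=\partial(x\bar F).
\]

First, $F=\tr(W\mR)+W_{12}$, so $V=\partial W_{12}$ by Lemma \ref{lem:remove}. By \eqref{eq:entries}, either $V=0$ or $V=\partial(x^kF')$ for an integer $k$ and a smaller fence polynomial $F'$. For $k<0$ this equals $-\partial(x^{-k}\overline{F'})$. By induction, one of $\pm V$ is trapezoidal in every case.

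Second, $\tr(\mR W\mL)=xF+y^2W_{22}$ is symmetric. Hence
\[
U=-\partial(y^2W_{22})=\partial(x^2W^*_{11}),
\]
which is trapezoidal by \eqref{eq:entries} and induction. The same argument for $W^*$ shows that $U'$ is trapezoidal. Both have top $n+1$. This settles $m=1$.

Now let $m\ge2$. From $x+y=[2]$ and $x^m=[m]x-[m-1]=[m+1]-[m]y$ we obtain
\[
U-U'=[2]V,\qquad \partial(x^mF)=[m]U-[m-1]V=[m]U'+[m+1]V.
\]
Let $(U_0,V_0)$ be $(U',V)$ if $V$ is trapezoidal, and $(U,-V)$ otherwise. Then
\[
\partial(x^mF)=[m]U_0+[m\pm1]V_0.
\]
Both summands are trapezoidal by Lemma \ref{lem:trap}(b), so we may assume $V_0\neq0$.

Let $i$ be the bottom of $U_0$ and $j$ the top of $V_0$. The polynomial $U_0+[2]V_0$ is one of $U,U'$, so it has top $n+1$ and no gaps. This gives $i-3\le j\le n$. The first summand has top $m+n$ and bottom at most $|m-i|+1$. The top of the second lies between $m+j-2$ and $m+n$. By Lemma \ref{lem:trap}(a), it remains to check that
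\[
m+j-1\ge|m-i|.
\]
We have $m+j-1\ge m-i$ because $i,j\ge1$. We have $m+j-1\ge i-m$ because $2m+j-1\ge j+3\ge i$.
\end{proof}

\subsection{Trapezoidality of the coefficients}
\begin{proof}[Proof of Theorem \ref{thm:braid}]
The polynomial $Q(W)$ is unchanged by rotating $W$ cyclically, and it vanishes on powers of a single letter. A word containing both letters can be rotated to begin with $\mR\mL$. Repeated use of Lemma \ref{lem:remove} therefore gives
\[
Q(W)=\sum_{\ell=1}^{(|W|-|e|)/2}\partial\big(xW^{(\ell)}_{11}\big)
\]
for certain words $W^{(\ell)}$ of length $|W|-2\ell$. By \eqref{eq:entries} and Proposition \ref{prop:fence}, the summands are trapezoidal with tops $|W|-1,|W|-3,\dots,|e|+1$. Adding them in this order, Lemma \ref{lem:trap}(a) shows that $Q(W)$ is trapezoidal. Its index set contains $|e|+1$, which bounds the plateau.
\end{proof}

For example, $W=(\mR\mL)^3$ gives $([5]+2[3])+([3]+[1])+[1]$. The coefficients are $1,4,6,4,1$, as expected for the Borromean rings.

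\section{Trapezoidality is preserved by gluing tangles}\label{sec:sum}

We treat neutral and non-neutral circles separately, and then complete the proof of Theorem \ref{thm:fox}.

\subsection{Neutral circles}
\begin{proposition}\label{prop:neutral}
In the setting of Lemma \ref{lem:conway}, if the polynomials of the four closures are trapezoidal, then so is $P_D$.
\end{proposition}

\begin{proof}
Both products in Lemma \ref{lem:conway} are trapezoidal, so we may assume both are nonzero. They have the same parity, since their sum is $P_D$. Let $D$ have $c$ crossings, and let $s_0$ of its Seifert circles miss the Conway circle. Each closure has one or two Seifert circles meeting the Conway circle. By Theorem \ref{thm:cm}, each product has degree between $c-s_0-2$ and $c-s_0$. Their tops differ by at most $2$, and Lemma \ref{lem:trap}(a) applies.
\end{proof}

\subsection{Non-neutral circles}
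For a tangle $T$ bounded by a non-neutral circle and $n\ge0$, let $T(n)$ be the alternating diagram obtained by closing $T$ with two parallel strands having $n$ half twists.

\begin{proposition}\label{prop:par}
Let a non-neutral circle divide an alternating diagram $D$ into $T$ and $T'$. If $P_{T(n)}$ and $P_{T'(n)}$ are trapezoidal for all $n\ge0$, then so is $P_D$.
\end{proposition}

\begin{proof}
After mirroring, the twists are positive. Put $p_n=i^{-n}\nabla_{T(n)}$. The skein relation reads $p_{n+1}+p_{n-1}=[2]p_n$, so $p_n=\partial(x^nf)$ with $f=p_1-yp_0$. Define $p_n'$ and $f'$ likewise from $T'$.

The skein relation also reduces $T'$ to $\alpha$ times two parallel arcs plus $\beta$ times a positive crossing. Closing up gives $p_0'=\beta$ and $p_1'=-i\alpha+[2]\beta$. Hence
\[
\nabla_D=\alpha p_0+i\beta p_1=i\,(p_0p_1'+p_1p_0'-[2]p_0p_0')=i\,\partial(ff').
\]
Both $p_n(1)$ and $|p_n(1)|=\tau(T(n))$ are arithmetic progressions in $n$. So the nonzero $p_n(1)$ share a phase. Dividing $f$ by this phase, and similarly $f'$, we may assume $\partial(x^nf)=P_{T(n)}$ and $\partial(x^nf')=P_{T'(n)}$.

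Write $f=\sum f_ax^a$; its exponents have one parity. The coefficient of $[j]$ in $\partial(x^nf)$ is $f_{j-n}-f_{-j-n}$. Thus $f_a\ge f_b$ whenever $a>b$ have the same parity and $a+b\le0$. Taking $b$ very negative shows that $f_a\ge0$.

For each integer $h\ge1$, divide $\{a:f_a\ge h\}$ into maximal runs $b,b+2,\dots,a$. Each run has $a+b\ge0$, since otherwise $f_{a+2}\ge f_b\ge h$. Summing over all runs, and doing the same for $f'$, we get
\[
f=\sum_kx^{n_k}[m_k],\qquad f'=\sum_lx^{n_l'}[m_l'],\qquad n_k,n_l'\ge0.
\]
Therefore
\[
P_D=\sum_{k,l}[m_k][m_l'][n_k+n_l'].
\]
The row sums $[m_k]P_{T'(n_k)}$ and the column sums $[m_l']P_{T(n_l')}$ of this array are trapezoidal. If $P_D\ne0$, we may assume by symmetry that some $n_k>0$. Every entry of row $k$ is then nonzero, so the index interval of this row meets that of every column. The union of these intervals is an interval, and it is the index set of $P_D$.
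\end{proof}

\subsection{Fox's conjecture for the three classes}
To \textbf{substitute} an alternating diagram $D'$ for a crossing of $D$, delete a small disc around that crossing and another around a crossing of $D'$ of the same sign. Then glue the remaining tangles, respecting orientations and colors.

\begin{proof}[Proof of Theorem \ref{thm:fox}]
Part (a) follows from \eqref{eq:burau} and Theorem \ref{thm:braid}.

For (b), induct on the number of circles in a pure splitting. With no circles the diagram is special, and Theorem \ref{thm:lc} applies. Otherwise, cut along one circle. Each of the four closures is disconnected or has a pure splitting with fewer circles, so Proposition \ref{prop:neutral} applies. Algebraic diagrams have pure splittings by Lemma \ref{lem:alg}.

For (c), call an alternating diagram \emph{stable} if its polynomial remains trapezoidal whenever each crossing is replaced by any number $n\ge0$ of parallel half twists of the same sign. Such replacements keep a diagram in class (a) or (b), unless they disconnect it. So the diagrams in (a) and (b) are stable. By Proposition \ref{prop:par}, substituting one stable diagram for a crossing of another gives a stable diagram. Part (c) follows by induction on the number of substitutions.
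\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} M. Alrefai and N. Chbili, \emph{On Fox's trapezoidal conjecture for closed 3-braids}.
\bibitem{AlC} M. E. AlSukaiti and N. Chbili, \emph{Alexander and Jones polynomials of weaving 3-braid links and Whitney rank polynomials of Lucas lattice}, arXiv:2303.11398.
\bibitem{AJK} S. Azarpendar, A. Juh\'asz, and T. K\'alm\'an, \emph{On Fox's trapezoidal conjecture}, arXiv:2406.08662.
\bibitem{Ban} I. Banfield, \emph{Christoffel words and the strong Fox conjecture for two-bridge knots}, preprint, 2022.
\bibitem{Bir} J. Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82, 1974.
\bibitem{BH} P. Br\"and\'en and J. Huh, \emph{Lorentzian polynomials}, Ann. of Math. 192 (2020).
\bibitem{BLP} P. Br\"and\'en, J. Leake, and I. Pak, \emph{Lower bounds for contingency tables via Lorentzian polynomials}, Israel J. Math. 253 (2023).
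\bibitem{Con} J. H. Conway, \emph{An enumeration of knots and links, and some of their algebraic properties}, in Computational Problems in Abstract Algebra, 1970.
\bibitem{Cro} R. Crowell, \emph{Genus of alternating link types}, Ann. of Math. 69 (1959).
\bibitem{Fox} R. H. Fox, \emph{Some problems in knot theory}, in Topology of 3-Manifolds and Related Topics, 1962.
\bibitem{GY} Y. Gao and T. Yuan, \emph{Log-concavity of flat arrangement polynomials}, arXiv:2609.33651.
\bibitem{HMV} E. S. Hafner, K. M\'esz\'aros, and A. Vidinas, \emph{Log-concavity of the Alexander polynomial}, arXiv:2303.04733.
\bibitem{HM} M. Hirasawa and K. Murasugi, \emph{Various stabilities of the Alexander polynomials of knots and links}, arXiv:1307.1578.
\bibitem{Kal} T. K\'alm\'an, \emph{A version of Tutte's polynomial for hypergraphs}, Adv. Math. 244 (2013).
\bibitem{OR} E. Kantarc{\i} O\u{g}uz and M. Ravichandran, \emph{Rank polynomials of fence posets are unimodal}, arXiv:2112.00518.
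\bibitem{MSV} K. M\'esz\'aros, M. Sherman-Bennett, and A. Vidinas, \emph{A dimer view on Fox's trapezoidal conjecture}, arXiv:2512.02314.
\bibitem{MGO} S. Morier-Genoud and V. Ovsienko, \emph{$q$-deformed rationals and $q$-continued fractions}, Forum Math. Sigma 8 (2020).
\bibitem{Mur58} K. Murasugi, \emph{On the genus of the alternating knot I, II}, J. Math. Soc. Japan 10 (1958).
\bibitem{Mur85} K. Murasugi, \emph{On the Alexander polynomial of alternating algebraic knots}, J. Austral. Math. Soc. 39 (1985).
\bibitem{MS} K. Murasugi and A. Stoimenow, \emph{The Alexander polynomial of planar even valence graphs}, Adv. Appl. Math. 31 (2003).
\bibitem{Sau} S. Saurabh, \emph{Fox's trapezoidal conjecture for four-strand Turk's head knots and links}, arXiv:2606.15256.
\bibitem{Set} L. Setiabrata, \emph{Generalized Alexander polynomials via Gr\"obner geometry}, arXiv:2611.39055.
\bibitem{Sto} A. Stoimenow, \emph{Newton-like polynomials of links}, Enseign. Math. 51 (2005).
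\bibitem{Tot} L. T\'othm\'er\'esz, \emph{A geometric proof for the root-independence of the greedoid polynomial of Eulerian branching greedoids}, J. Combin. Theory Ser. A (2024).
\bibitem{Tra} P. Traczyk, \emph{A combinatorial formula for the signature of alternating diagrams}, Fund. Math. 184 (2004).
\end{thebibliography}

\end{document}
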